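# Universal capture and the boundary dimension of bounded-height root closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_n$ be the closure, in $|c|>1$, of the roots of monic integer polynomials of height at most $n-1$. Espigulé and Juher constructed semialgebraic interior layers of $\mathcal M_n$ inside a lens, which contains the non-real locus only for $n\ge20$. We prove an interior criterion with one absolute constant, valid for every $n\ge2$ and every parameter. It gives explicit layers that recover the whole non-real locus. We deduce that $\partial\mathcal M_n$ has packing dimension less than 2 for every $n$, including the Barnsley–Harrington case $n=2$. We also prove that its Hausdorff and packing dimensions are $1+(2\log(1+\sqrt2)+O(n^{-1/2}))/\log n$.

## 1. Introduction

Fix $n\ge2$, and put $h=n-1$ and $D=\{-h,\dots,h\}$. Let $\mathcal P$ be the set of monic polynomials with coefficients in $D$. Let $\mathcal B$ be the set of series $f(z)=1+\sum_{j\ge1}d_jz^j$ with $d_j\in D$. Define
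$$\mathcal M_n=\{c:\ |c|>1,\ f(1/c)=0\text{ for some }f\in\mathcal B\}.$$
Closures, interiors and boundaries of parameter sets are relative to $\{|c|>1\}$.

We use the following standard facts [EJ, §2]. The set $\mathcal M_n$ is the closure of the set of roots of members of $\mathcal P$ in $|c|>1$. It is invariant under $c\mapsto-c$ and $c\mapsto\bar c$, and it contains the annulus $1<|c|\le\sqrt n$. It is the connectedness locus of the system $z\mapsto a+z/c$, $a=0,\dots,h$. In the variable $1/c$, the set $\mathcal M_2$ is the Mandelbrot set for pairs of linear maps [BH].

### Previous results

Bandt conjectured that the interior of $\mathcal M_2$ is dense away from the real axis. Solomyak and Xu [SX] proved this near the imaginary axis, and Calegari, Koch and Walker [CKW] proved it in full. The best results for general $n$ are the following.

* Building on [EJS], Espigulé and Juher [EJ] constructed explicit open semialgebraic subsets of $\mathcal M_n$. Their union is dense in the non-real part of $\mathcal M_n$ inside the *lens* $|c|^2+2|\operatorname{Re}c|<2n-1$. The lens contains $\mathcal M_n\setminus\mathbb R$ exactly when $n\ge20$. They ask whether finite entry can describe the locus beyond the lens for $2\le n\le19$.
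* Espigulé [E1] proved $\mathcal M_n\setminus\mathbb R\subset\overline{\operatorname{int}\mathcal M_n}$ for all $n$.
* Kewarth [K] proved that non-real roots of members of $\mathcal P$ in $|c|>1$ are interior points, and that $\partial\mathcal M_n$ has zero area. His key estimate is $\inf_{P\in\mathcal P}|P(c)|>0$ for each non-real $c\in\partial\mathcal M_n$. It is obtained by compactness, with no explicit constant.
* Espigulé [E2, Theorem D] proved $\dim_P(\partial\mathcal M_n\cap K)\le2-\delta_K$ for compact subsets $K$ of the non-real lens. For $n\ge20$ this holds for all compact sets of non-real parameters. The gap $\delta_K>0$ depends on $K$.

These results do not exclude $\dim_H\partial\mathcal M_n=2$ for any $n$.

### New results

For a real polynomial $P$ and non-real $c$, put
$$\|P\|_c=\frac{\max\{|\operatorname{Im}P(c)|,\ |\operatorname{Im}(cP(c))|\}}{|\operatorname{Im}c|}.$$
The quotients $\operatorname{Im}P(c)/\operatorname{Im}c$ and $\operatorname{Im}(cP(c))/\operatorname{Im}c$ are polynomials in $\operatorname{Re}c$ and $\operatorname{Im}c$. So $\|P\|_c$ extends continuously to real $c$, where it equals $\max\{|P'(c)|,|P(c)+cP'(c)|\}$.

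**Theorem 1 (universal capture).** *Let $n\ge2$ and $|c|>1$. If $\|P\|_c<10^{-4}$ for some $P\in\mathcal P$, then $c\in\operatorname{int}\mathcal M_n$.*

This has three immediate consequences.

1. The sets
$$\Theta_k=\{c:\ |c|>1,\ \|P\|_c<10^{-4}\text{ for some }P\in\mathcal P\text{ with }\deg P\le k\}$$
are nested open semialgebraic subsets of $\mathcal M_n$. Their union contains all non-real roots in $|c|>1$. Hence, for every $n\ge2$,
$$\overline{\textstyle\bigcup_k\Theta_k}=\overline{\mathcal M_n\setminus\mathbb R}=\overline{\operatorname{int}\mathcal M_n}.$$
This is a recovery theorem as in [EJ] with no lens restriction, and it answers the question above.
2. Every non-real $c\notin\operatorname{int}\mathcal M_n$ with $|c|>1$ satisfies $|P(c)|\ge10^{-4}|\sin\arg c|$ for all $P\in\mathcal P$. This makes Kewarth's estimate explicit and independent of $n$.
3. Real multiple roots of members of $\mathcal P$ in $|c|>1$ are interior points.

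The uniformity of Theorem 1 up to the real axis gives a global dimension gap.

**Theorem 2.** *There is an absolute constant $\delta_0>0$ such that, for every $n\ge2$,*
$$\dim_H\partial\mathcal M_n\le\dim_P\partial\mathcal M_n\le2-\delta_0 .$$

By contrast, the boundary of the quadratic Mandelbrot set has dimension 2 [S]. We do not compute $\delta_0$, but for large $n$ we find the sharp asymptotics.

**Theorem 3.** *As $n\to\infty$, both $\dim_H\partial\mathcal M_n$ and $\dim_P\partial\mathcal M_n$ are*
$$1+\frac{2\log(1+\sqrt2)+O(n^{-1/2})}{\log n}.$$

We use standard facts on dimension from [F]: $\dim_H\le\dim_P\le\overline{\dim}_B$, countable stability of $\dim_P$, and the mass distribution principle.

## 2. Coordinates

For non-real $c=x+iy$ with $|c|>1$, write
$$\lambda=1/c,\qquad\rho=|c|,\qquad s=2x,\qquad p=\rho^2,\qquad\beta(z)=\operatorname{Im}z/y.$$
Then
$$c^2=sc-p,\qquad z=\beta(cz)-p\beta(z)\lambda,\qquad|\beta(\lambda^j)|\le j\rho^{-j-1}\quad(j\ge0).\tag{1}$$
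The second identity is checked on the basis $1,c$. The inequality follows from $|\sin j\theta|\le j|\sin\theta|$.

Let $f=1+\sum_{j\ge1} d_jz^j$ have bounded real coefficients. Put
$$F_j=1+d_1\lambda+\dots+d_j\lambda^j,\qquad b_j=\beta(c^jF_j).$$
Since $d_{j+1}$ is real, we also have $b_{j+1}=\beta(c^{j+1}F_j)$. By (1),
$$b_0=0,\qquad b_1=1,\qquad b_{j+1}=sb_j-pb_{j-1}+d_j,\tag{2}$$
$$|b_j-\beta(c^jf(\lambda))|\le\frac{\sup_i|d_i|}{(\rho-1)^2}.\tag{3}$$
For $P=X^k+d_1X^{k-1}+\dots+d_k$ we have $P(c)=c^kF_k$, so $\|P\|_c=\max\{|b_k|,|b_{k+1}|\}$.

Put $H=h/(\rho-1)^2$. If $f\in\mathcal B$ and $f(\lambda)=0$, then $|b_j|\le H$ for all $j$. Taking $j=1$ gives the known bound $\rho\le1+\sqrt h$. Thus non-real boundary points satisfy $\sqrt n\le\rho\le1+\sqrt h$. Also
$$H\le\frac{\sqrt n+1}{\sqrt n-1}\qquad\text{if }\rho\ge\sqrt n.\tag{4}$$

The next lemma is a form of the covering argument of [SX, EJS, EJ].

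**Lemma 4.** *If $c$ is non-real, $p+|s|\le2h+1$, and $\|P\|_c\le\frac12$ for some $P\in\mathcal P$, then $c\in\mathcal M_n$.*

*Proof.* If $|b_{j-1}|,|b_j|\le\frac12$, then $|sb_j-pb_{j-1}|\le h+\frac12$. So some $d_j\in D$ gives $|b_{j+1}|\le\frac12$. Continuing the coefficients of $P$ in this way gives $f\in\mathcal B$ with $(b_j)$ bounded. By (1), $c^jF_j$ is bounded, so $f(\lambda)=0$. ∎

## 3. Universal capture

Outside the lens there is no self-covering open parallelogram with sides parallel to $1$ and $\bar c$ [EJ]. We replace self-covering by a two-direction version of Hopf's chord argument [H].

**Lemma 5.** *Let $K\subset\mathbb C$ be compact and connected, and let $u,w\in K-K$ be linearly independent over $\mathbb R$. Then*
$$[0,1]u+[0,1]w\subset(K-K)+\{0,u,w,u+w\}.$$

*Proof.* Use coordinates in which $u=(1,0)$ and $w=(0,1)$. Let $I\times J$ be the bounding rectangle of $K$, which is nondegenerate. For $\sigma,t\in[0,1]$, consider the compact connected sets
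$$A=(K\cup(K+u))-\sigma u\subset\mathbb R\times J,\qquad B=(K\cup(K-w))+tw\subset I\times\mathbb R.$$
The first-coordinate projection of $A$ contains $I$. The second-coordinate projection of $B$ contains $J$.

Suppose $A\cap B=\emptyset$. Then small neighbourhoods of $A$ and $B$ in their respective strips are disjoint and path connected. They contain disjoint paths crossing $I\times J$ from left to right and from bottom to top. This is impossible [M, Lemma 2]. A point of $A\cap B$ gives the required representation of $\sigma u+tw$. ∎

Fix a non-real $c$, and put
$$E=\Big\{\sum_{j\ge0}a_j\lambda^j:a_j\in\{0,\dots,h\}\Big\},\qquad\Delta=E-E=\Big\{\sum_{j\ge0}a_j\lambda^j:a_j\in D\Big\}.$$

**Lemma 6.** *Let $N$ be a norm on the real vector space $\mathbb C$ with $N(\lambda z)\le\theta N(z)$ for some $\theta<1$. Let $f\in\mathcal B$ with $r=N(f(\lambda))>0$, and put $\Delta^r=\Delta+\{N\le r\}$. If $m\ge1$ and $b_m\ne0$, then*
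$$\sigma F_m+\tau\lambda^m\in\Delta^r\qquad\text{whenever}\quad 0\le\sigma\le1,\quad0\le\tau\le h,\quad d_m\le0.$$

*Proof.* We begin with the short-hop argument of [CKW, Lemma 5.2.2]. Call a set *$t$-chained* if any two of its points are joined by a finite sequence in the set with steps of $N$-length at most $t$.

The set $E$ is the union of the pieces $a+\lambda E$, $0\le a\le h$. Consecutive pieces contain points differing by $f(\lambda)$. So if $E$ is $t$-chained, it is $\max\{\theta t,r\}$-chained. Starting from the diameter and iterating, we find that $E$ is $r$-chained. Hence
$$K=\lambda^{m+1}E+\{N\le r/2\}$$
is compact and connected.

The set $K-K=\lambda^{m+1}\Delta+\{N\le r\}$ contains both
$$F_m=f(\lambda)-\sum_{j>m}d_j\lambda^j\qquad\text{and}\qquad\lambda^m=\lambda^mf(\lambda)-\sum_{j\ge1}d_j\lambda^{m+j}.$$
These vectors are independent because $b_m\neq0$. Write $\tau=l+t$ with $l\in\{0,\dots,h-1\}$ and $t\in[0,1]$. By Lemma 5,
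$$\sigma F_m+\tau\lambda^m\in eF_m+l'\lambda^m+\lambda^{m+1}\Delta+\{N\le r\}$$
for some $e\in\{0,1\}$ and $l'\in\{l,l+1\}$. Since $d_m\le0$, all coefficients of $eF_m+l'\lambda^m$ lie in $D$. So the set on the right lies in $\Delta^r$. ∎

### Proof of Theorem 1

Put $\varepsilon=10^{-4}$ and $\eta=1/50$. The condition $\|P\|_c<\varepsilon$ is open and $\mathcal M_n$ is closed. So it suffices to show that every non-real $c$ satisfying the condition belongs to $\mathcal M_n$.

Suppose instead that $c\notin\mathcal M_n$. Then $\rho>\sqrt n$ and $v:=cP(c)\ne0$. Let $k=\deg P$, and put $a_j=\beta(c^jv)$ for $j\in\mathbb Z$. By (1),
$$a_{j+1}=sa_j-pa_{j-1},\qquad v=\lambda^j(a_{j+1}-pa_j\lambda).\tag{5}$$
By hypothesis $|a_{-1}|,|a_0|<\varepsilon$. Since $P(c)=a_0-pa_{-1}\lambda$ and $\rho\ge\sqrt2$,
$$|a_{-1-j}|\le\varepsilon\big(j\rho^{-j-1}+(j+1)\rho^{-j}\big)<3\varepsilon\qquad(j\ge1).$$
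Thus $|a_j|<3\varepsilon$ for all $j\le0$.

**Step 1: reduction to $h\le19$.** Apply (3) with $j=1$ to $z^kP(1/z)$. It gives $|1-a_{-k}|\le H$. So $H\ge1-3\varepsilon$, and $\rho\le1+1.0002\sqrt h$. Therefore
$$L:=p+|s|\le(2+1.0002\sqrt h)^2-1 .$$
For $h\ge20$ this is at most $2h+1$, and Lemma 4 gives a contradiction.

So $h\le19$. If $h=1$, then $L<9$, and $H+\eta<6$ by (4). If $2\le h\le 19$, then $L<40$ and $H+\eta<4$. In all cases
$$L<40,\qquad p/h<5,\qquad L(H+\eta)<160.\tag{6}$$

**Step 2: an adapted norm.** The sequence $(a_j)$ is unbounded, by (5). Let $M\ge1$ be the least index with $|a_M|\ge\eta$. Then $|a_M|<L\eta$.

We have $|a_j|<\eta$ for $j<M$, and $a_j=O(\rho^j)$ as $j\to-\infty$. So for $\kappa\in(1,\rho)$ close enough to 1, the norm
$$N(z)=\sup_{j<M}\kappa^{M-j}|\beta(c^jz)|$$
satisfies $N(v)<\eta$. It also satisfies $N(\lambda z)\le\kappa^{-1}N(z)$.

As in the trap method of [CKW], we consider the smallest gap between neighbouring pieces. By compactness, choose $f\in\mathcal B$ minimizing $\delta=N(cf(\lambda))$. Since $c\notin\mathcal M_n$, the number $r=N(f(\lambda))$ satisfies $0<r<\delta$. From now on $d_j$, $F_j$ and $b_j$ refer to $f$.

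For each $\zeta\in\Delta$ we have $v-\zeta=c^{k+1}g(\lambda)$ for some $g\in\mathcal B$. Hence $N(v-\zeta)\ge N(cg(\lambda))\ge\delta$. Since $\Delta=-\Delta$, this gives
$$\pm v\notin\Delta^r.\tag{7}$$
Taking $\zeta=0$ gives $\delta<\eta$, so $|\beta(c^Mf(\lambda))|<\eta$. By (3),
$$|b_M|<H+\eta.\tag{8}$$

Replacing $c$, $P(X)$, $f(z)$ by $-c$, $(-1)^kP(-X)$, $f(-z)$ leaves $|a_j|$, $M$, $N$, $\Delta$ and $\delta$ unchanged. We may therefore assume $d_1\le0$.

**Step 3: $a_0,\dots,a_M$ have the same sign.** Let $\xi,\xi'\ge0$ with $\xi+\xi'/h\le1$. Lemma 6 with $m=1$ gives
$$\xi+\xi'\lambda=\xi F_1+(\xi'-\xi d_1)\lambda\in\Delta^r.$$
Suppose $a_ja_{j+1}\le0$ for some $0\le j<M$. By (6), $|a_{j+1}|+p|a_j|/h<45\eta<1$. Then (5) puts $v$ or $-v$ in $\lambda^j\Delta^r\subset\Delta^r$, contradicting (7).

Replacing $v$ by $-v$ if necessary, we may assume $a_0,\dots,a_M>0$. Note that $a_1<L\varepsilon<1$.

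**Step 4: comparison of the two recurrences.** Put $W_m=b_{m+1}a_m-b_ma_{m+1}$. By (2) and (5),
$$W_0=a_0>0,\qquad W_m=pW_{m-1}+d_ma_m .$$
We claim that, for $1\le m\le M$,
$$W_{m-1}>0\qquad\text{and}\qquad a_m\le a_1b_m.\tag{9}$$
This holds for $m=1$. Assume it for some $m<M$. Then $b_m>0$, and $\sigma=a_m/b_m$ lies in $(0,1)$. We have
$$v=\sigma F_m+\tau\lambda^m,\qquad\tau=-W_m/b_m,$$
as one checks by applying $\beta(c^m\,\cdot)$ and $\beta(c^{m+1}\,\cdot)$ to both sides.

If $W_m\le0$, the recurrence for $W_m$ gives $0\le\tau<-d_m\sigma$. Then $d_m<0$ and $\tau\le h$, so Lemma 6 gives $v\in\Delta^r$, contradicting (7). Hence $W_m>0$, and
$$b_{m+1}>\frac{b_ma_{m+1}}{a_m}\ge\frac{a_{m+1}}{a_1}.$$
This proves (9).

Finally, (6), (8) and (9) give
$$\eta\le a_M\le a_1b_M<L\varepsilon(H+\eta)<160\varepsilon<\eta,$$
a contradiction. ∎

## 4. The dimension gap

Here $n$ is fixed. We show that $\dim_P\partial\mathcal M_n<2$. Together with Theorem 3, this proves Theorem 2.

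### Transversality up to the real axis

Jensen's formula is used as below in [BBBP] and [K]. We also need to exclude real triple zeros; for $h=1$ see also [BBBP].

**Lemma 7.** *In the disk $|z|\le n^{-1/2}$, a series $f\in\mathcal B$ has at most three zeros counted with multiplicity, and no real triple zero.*

*Proof.* Suppose there are at least $k$ zeros, and let $1/n<t<1$. Jensen's formula and Parseval's identity on $|z|^2=t$ give
$$(nt)^k\le1+\frac{h^2t}{1-t}.$$
This fails for $k=4$ and $t=4/5$, because $n^4\ge16h^2$. It fails for $k=3$ and $t=2/3$ when $h\ge4$, because then $8h^3-30h^2+24h-19>0$.

It remains to exclude a real triple zero $\xi$ when $h\le3$. Such a zero satisfies $\sum_{j\ge0}d_j(j-a)(j-b)\xi^j=0$ for all $a,b$, where $d_0=1$. Hence
$$ab\le h\sum_{j\ge1}|(j-a)(j-b)|\,n^{-j/2}.$$
The right side is evaluated from the closed forms of $\sum t^j$, $\sum jt^j$ and $\sum j^2t^j$, correcting the terms with $a<j<b$.

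| $h$ | $(a,b)$ | left side | right side |
|---|---|---|---|
| 1 | $(4,10)$ | 40 | $36.01\ldots$ |
| 2 | $(2,5)$ | 10 | $8.62\ldots$ |
| 3 | $(2,5)$ | 10 | $8.25$ |

Each case is a contradiction. ∎

**Lemma 8.** *There is $C=C(n)$ with the following property. Let $c=x+iy$ be non-real with $|c|\ge\sqrt n$. Let $f\in\mathcal B$, and suppose that $G(z)=f(1/z)$ vanishes at $c$. Then $G'(c)=2iy\,g(c)$, where*
$$C^{-1}\le|g(c)|\le C,\qquad|\operatorname{Im}g(c)|\le C|y|.$$

*Proof.* Write $G(z)=(z-c)(z-\bar c)g(z)$. The function $g$ is holomorphic in $|z|>1$, vanishes at infinity, and satisfies $g(\bar z)=\overline{g(z)}$. It is bounded on $|z|=1.1$ uniformly in $c$ and $f$, hence also on $|z|\ge1.1$. So $g'$ is uniformly bounded on $|z|\ge\sqrt2$. The shorter arc of $|z|=|c|$ from $\bar c$ to $c$ has length at most $\pi|y|$. This proves both upper bounds.

If the lower bound failed, compactness would give a limit $(f,c,g)$ with $\sqrt n\le|c|\le1+\sqrt h$ and $g(c)=0$. If this $c$ is non-real, then $f$ has multiple zeros at both $1/c$ and $1/\bar c$. If it is real, then $f$ has a zero of order at least three at $1/c$. Both contradict Lemma 7. ∎

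### Anisotropic porosity

Round interior disks at every scale were used in [K, E2]. To get constants independent of the distance to the real axis, we use thin convex sets instead.

Fix $y_0>0$, and consider the compact set
$$Y=\partial\mathcal M_n\cap\{y_0\le\operatorname{Im}c\le2y_0\}.$$
It suffices to bound $\overline{\dim}_BY$ by a number less than 2 that does not depend on $y_0$. Indeed, countably many such sets, their conjugates and $\mathbb R$ cover $\partial\mathcal M_n$. Below, $C,R,r,m$ depend only on $n$, whereas "large $k$" may depend on $y_0$.

The real norm $\nu(z)=|z|+|\operatorname{Im}z|/y_0$ satisfies
$$\nu(zw)\le\nu(z)\nu(w),\qquad\nu(1/z)=\nu(z)/|z|^2,\qquad\nu(c^{-j})\le(1+2j)n^{-j/2}\quad(c\in Y,\ j\ge0).$$
For $c\in Y$ put
$$\phi_{c,k}(u)=c+\frac{c^{-k}u}{iy_0}.$$

**Claim.** *There are $R\geq1$ and $0<r\le1$ with the following property. For all large $k$ and all $c\in Y$, there is $u_0$ with $\nu(u_0)\le R-1$ and*
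$$\phi_{c,k}\{u:\nu(u-u_0)\le2r\}\subset\operatorname{int}\mathcal M_n.$$

Choose $f\in\mathcal B$ with $f(1/c)=0$, and let $G(z)=f(1/z)$. By Lemma 8, $G'(c)=iy_0\gamma$ with $\nu(\gamma),\nu(1/\gamma)\le C$. Put
$$T(z)=\sum_{j\ge1}d_{k+j}z^{-j},\qquad P(z)=z^kG(z)-T(z).$$
Then $P\in\mathcal P$ and $\nu(T(c))\le C$. Let $u_0=T(c)/\gamma$, so that $\nu(u_0)\le C^2$.

For bounded $u$ and $c'=\phi_{c,k}(u)$, Taylor's formula gives
$$P(c')=\gamma(u-u_0)+o(1)\qquad(k\to\infty),$$
uniformly in $c$, $f$ and $u$. For large $k$ we have $\|P\|_{c'}\le2\nu(c')\nu(P(c'))$ and $\nu(c')\le\sqrt h+4$. So $\|P\|_{c'}<10^{-4}$ if $\nu(u-u_0)\le2r$, with $r$ small in terms of $n$ alone and $k$ large. Theorem 1 proves the claim.

Now define
$$B_k(c)=\phi_{c,k}\{\nu\le R\},\qquad O_k(c)=\phi_{c,k}\{u:\nu(u-u_0)\le r\}\subset B_k(c),\qquad U_k=\bigcup_{c\in Y}B_k(c).$$
Choose $m\ge1$ with $2R(1+2m)n^{-m/2}\le r$. Then $B_{k+m}(c)\subset B_k(c)$, so $U_{k+m}\subset U_k$.

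If $B_k(c)$ meets $B_k(c')$, then $|c-c'|\le2Rn^{-k/2}/y_0$. So $(c/c')^k$ is close to 1 for large $k$, and
$$\nu\big((c/c')^{k}\big)\le2.\tag{10}$$
This has two consequences for large $k$.

First, $O_k(c)$ is disjoint from $U_{k+m}$. If it met $B_{k+m}(c')$ with $c'\in Y$, then (10) would give $c'=\phi_{c,k}(u)$ with
$$\nu(u-u_0)\le r+2R\,\nu(c'^{-m})\le2r .$$
By the claim, $c'$ would be an interior point.

Second, take a maximal disjoint family $B_k(c_1),\dots,B_k(c_l)$ with $c_i\in Y$. By (10), the sets $\phi_{c_i,k}\{\nu\le5R\}$ cover $U_k$. Each has $(5R/r)^2$ times the area of the corresponding $O_k(c_i)$.

The sets $O_k(c_i)$ are disjoint subsets of $U_k\setminus U_{k+m}$. Therefore
$$\operatorname{area}U_{k+m}\le\big(1-r^2/(25R^2)\big)\operatorname{area}U_k .$$
So $\operatorname{area}U_k=O(\vartheta^k)$, where $\vartheta<1$ depends only on $n$. The set $U_k$ contains the Euclidean neighbourhood of $Y$ of radius $(1+\sqrt h)^{-k}/(1+y_0)$. Hence
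$$\overline{\dim}_BY\le2-\frac{\log(1/\vartheta)}{\log(1+\sqrt h)}.$$
This bound does not depend on $y_0$, so $\dim_P\partial\mathcal M_n<2$. ∎

## 5. Proof of Theorem 3

Put $\omega=\sqrt h$, and assume throughout that $n$ is sufficiently large. We find numbers $\mu_\pm=(1+\sqrt2)\omega+O(1)$ such that
$$\frac{\log\mu_-}{\log(\omega+3)}\le\dim_H\partial\mathcal M_n\le\dim_P\partial\mathcal M_n\le\frac{\log\mu_+}{\log\sqrt n}.\tag{11}$$
Both ends have the form stated in Theorem 3.

### Upper bound

Let $c\in\partial\mathcal M_n$ be non-real, and let $f\in\mathcal B$ vanish at $1/c$. By symmetry assume $s\ge0$. By Section 2,
$$s\le2\omega+2,\qquad h< p\le h+2\omega+1,\qquad|b_j|\le H=1+O(1/\omega).$$

**Lemma 9.** *There are no $j\ge1$ and $e\in\{-1,0,1\}$ with*
$$|d_j-e|\le h,\qquad|d_{j+1}+es|\le h-2,\qquad|d_{j+2}-ep|\le h-4\omega.$$

*Proof.* Suppose there are. Keep $d_1,\dots,d_{j-1}$ and put $\tilde d_j=d_j-e$. Choose integers $\tilde d_{j+1}$ and $\tilde d_{j+2}$ in turn so that the new sequence (2) has $|\tilde b_{j+2}|,|\tilde b_{j+3}|\le\frac12$. Since $\tilde b_j=b_j$ and $\tilde b_{j+1}=b_{j+1}-e$, we get
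$$\tilde d_{j+1}=d_{j+1}+es+(\tilde b_{j+2}-b_{j+2}),$$
$$\tilde d_{j+2}=d_{j+2}-ep+(\tilde b_{j+3}-b_{j+3})-s(\tilde b_{j+2}-b_{j+2}).$$
Thus
$$|\tilde d_{j+1}|\le h-\tfrac32+H<h,\qquad|\tilde d_{j+2}|\le h-4\omega+(1+s)(H+\tfrac12)<h.$$
Also $p+s<2h+1$. These bounds are strict, and $s,p,b_{j+2},b_{j+3}$ depend continuously on the parameter. So the same construction, with the rounding redone, gives digits in $D$ at every nearby parameter. By Lemma 4, $c$ is an interior point, a contradiction. ∎

Suppose first that $s\ge2$. Lemma 9 with $e=0$ and with $e=\operatorname{sgn}d_{j+2}$ gives two rules.

* **(R1)** If $|d_{j+2}|<7\omega$, then $|d_{j+1}|\ge h-1$.
* **(R2)** If $e=\pm1$ and $ed_{j+2}\ge7\omega$, then $d_j=-eh$ or $ed_{j+1}>h-2\omega-4$.

Let $T_k$ be the maximum, over $d\in D$, of the number of words $d_1\dots d_k\in D^k$ for which $d_1\dots d_kd$ obeys both rules. Let $k\ge4$. If $|d|<7\omega$, there are at most $4T_{k-1}$ such words. Otherwise put $e=\operatorname{sgn}d$. By (R2), each word falls into one of three cases.

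* $ed_k>h-2\omega-4$. This gives at most $(2\omega+5)T_{k-1}$ words.
* $d_{k-1}=-eh$ and $ed_k<7\omega$. This gives at most $(h+7\omega+1)T_{k-2}$ words.
* $d_{k-1}=-eh$ and $ed_k\ge7\omega$. Then (R2) forces $d_{k-2}=-eh$, which gives at most $hT_{k-3}$ words.

Hence $T_k=O(\mu_+^k)$, where $\mu_+$ is the positive root of
$$\mu^3=(2\omega+5)\mu^2+(h+7\omega+1)\mu+h.$$
With $\mu=\omega u$, this is an $O(1/\omega)$ perturbation of $u(u^2-2u-1)=0$. So $\mu_+=(1+\sqrt2)\omega+O(1)$.

If $0\le s<2$, then (R1) still holds, and the conclusion of (R2) becomes "$d_j=-eh$ or $|d_{j+1}|\ge h-3$". The corresponding count satisfies $T_k\le8T_{k-1}+(2h+1)T_{k-2}$. Its growth rate is at most $\sqrt2\,\omega+O(1)<\mu_+$. So in total only $O(\mu_+^k)$ prefixes of length $k$ occur.

Now fix $n$ and a compact set $Y\subset\partial\mathcal M_n\setminus\mathbb R$ with $s\ge0$ on $Y$. Fix a prefix, and put $G_k(z)=1+\sum_{j=1}^kd_jz^{-j}$. If $c\in Y$ has a vanishing series with this prefix, then $G_k(c)=O(n^{-k/2})$. By Lemma 8, $|G_k'(c)|$ is bounded below for large $k$, uniformly in $c$ and the prefix. Also $G_k''$ is uniformly bounded near $Y$.

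By Taylor's formula, two such parameters within a small fixed distance of each other are within $O(n^{-k/2})$. So $Y$ is covered by $O(\mu_+^k)$ sets of diameter $O(n^{-k/2})$. Countable stability and symmetry give the upper bound in (11), since that bound exceeds $\dim_P\mathbb R=1$.

### Lower bound

Put $A=\lfloor2\omega\rfloor-6$. Call an integer series $f=1+\sum_{j\ge1} d_jz^j$ *rigid* if the following hold.

* **(a)** $d_1=-A$, $\ d_2\ge h-2\omega$, and $15\omega\le|d_j|\le h+1$ for all $j\ge2$.
* **(b)** For each $j\ge1$, with $e=\operatorname{sgn}d_{j+2}$, either $d_j=-eh$ or $ed_{j+1}\ge h-2\omega+12$.

The digits $\pm(h+1)$ are allowed so that we can produce exterior parameters.

**The root of a rigid series.** Let $c_0=A/2+iy_0$, with $y_0>0$, be a root of $Q(z)=z^2-Az+h$. Then $|c_0|=\omega$ and $6\omega-9\le y_0^2\le7\omega$. Let $V$ be the disk $|z-c_0|\le y_0/2$. For rigid $f$ and $z\in\partial V$,
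$$|z^2f(1/z)-Q(z)|\le2\omega+\frac{h+1}{|z|-1}<4\omega<\tfrac34y_0^2\le|Q(z)|.$$
By Rouché's theorem, $f(1/z)$ has exactly one zero $c_f$ in $V$. It has imaginary part at least 1. By Hurwitz's theorem, it depends continuously on $f$ in the product topology.

At $c=c_f$ we have $\rho=\omega+O(\sqrt\omega)$, so (3) gives $|b_j|\le1+o(1)$. By (2), $s=A+b_2$ and $p=d_2+sb_2-b_3$. In particular $|p-h|\le5\omega$. Using (3) again, we obtain
$$2\omega-9\le s\le2\omega,\qquad|\rho-\omega|\le3,\qquad|b_j|\le\frac{h+1}{(\rho-1)^2}\le1+\frac9\omega.\tag{12}$$
Also $pb_{j+1}=d_{j+2}+sb_{j+2}-b_{j+3}$. So for $j\ge1$ and $e=\operatorname{sgn}d_{j+2}$, condition (a) gives
$$eb_{j+1}\ge\frac{12\omega}p\ge\frac{10}\omega.\tag{13}$$

**Lemma 10.** *Let $f$ be rigid, and suppose $\tilde f\in\mathcal B$ first differs from $f$ at index $j$. Then*
$$|\tilde f(1/c_f)|\ge\omega^{-1}(\omega+3)^{-j-2}.$$

*Proof.* Let $(\tilde b_i)$ be the sequence (2) for $\tilde f$ at $c=c_f$. Put $e=\operatorname{sgn}d_{j+2}$ and $l=e(\tilde d_j-d_j)\ne0$.

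If $l\ge1$, then (13) gives $e\tilde b_{j+1}=eb_{j+1}+l\ge1+10/\omega$.

If $l\le-1$, then $ed_j>e\tilde d_j\ge-h$. So the second alternative in (b) holds, and (12) gives
$$e\tilde b_{j+2}=eb_{j+2}+sl+e(\tilde d_{j+1}-d_{j+1})\le1+\frac9\omega-(2\omega-9)+(2\omega-12)\le-1-\frac{10}\omega.$$

In either case, (3) and (12) give $|\beta(c^i\tilde f(\lambda))|\ge1/\omega$ for $i=j+1$ or $i=j+2$. Since $y\ge1$ and $\rho\le\omega+3$, the lemma follows. ∎

**A family of boundary points.** Put $d_1=-A$, and form $d_2d_3\dots$ by concatenating signed blocks, starting with sign $+1$. A block of sign $e$ has one of two types.

* A *short block* is a single digit $ea$ with $h-2\omega+12\le a\le h-1$. The next block has sign $e$.
* A *long block* is a pair $(eh,ea)$ with $15\omega\le a\le h$. The next block has sign $-e$.

Let $\Sigma\subset\mathcal B$ be the set of resulting series. Each satisfies (a). If $d_{j+1}$ ends a long block, the first alternative in (b) holds. In every other case the second holds. So every member of $\Sigma$ is rigid.

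Let $f\in\Sigma$, so that $c_f\in\mathcal M_n$. Cut $f$ after some block, and continue with the constant digit $e(h+1)$, where $e$ is the sign of the next block. The resulting series $f^*$ is rigid and is not in $\mathcal B$. By Lemma 10, no member of $\mathcal B$ vanishes at $1/c_{f^*}$, so $c_{f^*}\notin\mathcal M_n$. As the cut moves to infinity, $c_{f^*}\to c_f$. Hence
$$c_f\in\partial\mathcal M_n\qquad\text{for every }f\in\Sigma.$$

**Dimension of the family.** For each sign there are $\alpha_1=2\omega+O(1)$ short blocks and $\alpha_2=\omega^2+O(\omega)$ long blocks. Define $\mu_->0$ by
$$\alpha_1\mu_-^{-1}+\alpha_2\mu_-^{-2}=1.$$
Then $\mu_-=(1+\sqrt2)\omega+O(1)$.

Choose the unsigned blocks independently, giving each block of length $\ell$ probability $\mu_-^{-\ell}$. A block is long exactly when its first digit has modulus $h$. So a prefix $d_1\dots d_j$ determines complete blocks of total length at least $j-2$, and it has probability at most $\mu_-^{2-j}$.

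The functions $\tilde f(1/z)$, $\tilde f\in\mathcal B$, are uniformly Lipschitz on $V$. By Lemma 10 there is $\kappa_n>0$ such that
$$|c_f-c_{\tilde f}|\ge\kappa_n(\omega+3)^{-j}$$
whenever $f,\tilde f\in\Sigma$ differ at some index at most $j$. Push the probability measure forward by $f\mapsto c_f$. A set of diameter less than $\kappa_n(\omega+3)^{-j}$ then has mass at most $\mu_-^{2-j}$. The mass distribution principle gives the lower bound in (11).

This proves Theorem 3. In particular $\dim_P\partial\mathcal M_n\le3/2$ for all but finitely many $n$. Section 4 treats the remaining values, so Theorem 2 follows. ∎
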